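\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ms}{\overline{\rm MS}}
\newcommand{\ep}{\epsilon}
\newcommand{\nb}{\bar n}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vspace{1cm}
\begin{center}
{\Large\bf Three-Loop Evolution of the Parton Distributions\\[2mm]
of the Longitudinally Polarized Photon}

\vspace{2cm}
{\bf Abstract}
\end{center}
The spin-dependent photon-to-parton splitting functions are determined at
order $\alpha\alpha_s^2$. They complete the next-to-next-to-leading order (NNLO)
evolution of the parton distributions of the polarized photon and of its
structure function $g_1^\gamma$. Unlike their two-loop counterparts, they cannot
be read off from the hadronic splitting functions. The pure-singlet term is
calculated in closed form. The two missing non-abelian terms are expressed
through published quantities by means of two identities which follow from
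conformal symmetry and hold to all orders. The first of these also shows that
the logarithmic moment of the non-singlet kernel is not renormalized in the
planar conformal limit. The transformation to the ${\rm DIS}_\gamma$ scheme is
given at NNLO.
\end{titlepage}

\noindent
The spin structure of the nucleon can by now be analysed at NNLO, since the
three-loop splitting functions $\Delta P_{ij}^{(2)}$ \cite{mvv14,bmss21} and the
two-loop coefficient functions for $g_1$ \cite{zvn,coef} are available. The same
accuracy has been reached for the parton content of the unpolarized photon
\cite{mvv01,vmv05}. For the longitudinally polarized photon the evolution was
formulated at next-to-leading order (NLO) by Stratmann and Vogelsang \cite{sv}.
Later studies of positivity \cite{grs} and of virtual photons \cite{su} remained
at that order. To our knowledge, the only NNLO result so far concerns the first
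moment of $g_1^\gamma$ \cite{suu}.

What is missing are the three-loop photon-to-parton splitting functions. At two
loops they are simply the abelian parts of $\Delta P_{qg}$ and $\Delta P_{gg}$
\cite{sv}. This rule is insufficient at three loops, where the photonic kernels
have $C_A$ terms of their own. A graph with a colour factor $C_F$ for external
photons may have $C_F-C_A/2$ for external gluons, and the sum over all graphs no
longer reveals the origin of a given $C_A$ term. In the unpolarized case the
three-loop diagrams therefore had to be reassembled one by one \cite{mvv01}.

In this paper we show that the polarized kernels can be obtained without such a
calculation. We first isolate the three functions which the hadronic results do
not provide, and we calculate one of them directly. The other two are then fixed
by conformal symmetry, eqs.~(\ref{B}) and (\ref{Bg}). Each method is tested on
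known two- or three-loop results. Finally we turn to $g_1^\gamma$ and the choice
of the factorization scheme.

We work with Mellin moments $\int_0^1dx\,x^{n-1}f(x)$ and expand in
$a=\alpha_s/2\pi$. The non-singlet (NS) and singlet (S) distributions obey
\begin{equation}
\frac{d\Delta q_i^\gamma}{d\ln\mu^2}=\Delta k_i+\Delta P_i\,\Delta q_i^\gamma\;,
\qquad \Delta P_i=\sum_{j\ge0}a^{j+1}\Delta P_i^{(j)}\;,
\end{equation}
with the inhomogeneous terms
\begin{equation}
(\Delta k_{NS},\,\Delta k_q,\,\Delta k_g)=\frac{\alpha}{2\pi}
\big(\delta_{NS}\Delta\kappa_{ns},\;
\delta_S[\Delta\kappa_{ns}+\Delta\kappa_{ps}],\;\delta_S\Delta\kappa_g\big)\;.
\end{equation}
Here $\delta_{NS}=N_fN_C(\langle e^4\rangle-\langle e^2\rangle^2)$,
$\delta_S=N_fN_C\langle e^2\rangle$ and
$\Delta\kappa=\sum_ja^j\Delta\kappa^{(j)}$. As in \cite{sv}, $T_F=N_f/2$,
$\beta_0=(11C_A-4T_F)/3$ and $S_k(n)=\sum_{j=1}^nj^{-k}$. We abbreviate
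\begin{equation}
\eta=n(n+1)\;,\qquad
\kappa_0=\Delta\kappa^{(0)}_{ns}=\frac{2(n-1)}{\eta}\;,\qquad
\ell_0=\frac{\Delta P_{gq}^{(0)}}{C_F}=\frac{n+2}{\eta}\;.
\end{equation}
Our results refer to the standard $\ms$ scheme of \cite{mvv14,msvn}. It is
reached from Larin's scheme \cite{larin} by multiplying the quark densities, and
hence the photon-to-quark kernels, by \cite{msvn,bmss21}
\begin{equation}
\label{Z}
Z=1-\frac{4C_F}{\eta}\,a+\big(Z^{(2)}_{ns}+Z^{(2)}_{ps}\big)a^2\;,\qquad
Z^{(2)}_{ps}=-2C_FT_F\frac{(n+2)(n^2-n-1)}{\eta^3}\;,
\end{equation}
where the last term acts on the singlet only.

The three-loop kernels have the colour decomposition
\begin{align}
\Delta\kappa^{(2)}_{ns}&=C_F\,(C_FA+C_AB+T_FY)\;,\qquad
\Delta\kappa^{(2)}_{ps}=C_FT_FY_{ps}\;,\nonumber\\
\Delta\kappa^{(2)}_{g}&=C_F\,(C_FA_g+C_AB_g+T_FY_g)\;.
\label{colour}
\end{align}
For $C_A=0$ an external gluon acts like a photon, so that
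\begin{align}
\Delta P^{(2)}_{qg}\big|_{C_A=0}&=C_FT_F\,[\,C_FA+T_F(Y+Y_{ps})\,]\;,\nonumber\\
\Delta P^{(2)}_{gg}\big|_{C_A=0}&=C_FT_F\,[\,C_FA_g+T_FY_g\,]+{\rm const}\;.
\label{abelian}
\end{align}
The $n$-independent constant is the $\delta(1-x)$ term. Thus $A$, $A_g$, $Y_g$
and the sum $Y+Y_{ps}$ are known from \cite{mvv14,bmss21}. We have to find
$Y_{ps}$, $B$ and $B_g$.

We begin with $Y_{ps}$. In its graphs the operator is attached to one quark loop
and both photons to a second one. The loops are joined by two gluons carrying
the same momentum $k$. Graphs with one photon on each loop vanish by Furry's
theorem. We use $d=4-2\ep$ dimensions and Larin's scheme, where the polarized
operators are the tensors
$\bar\psi\gamma^{[+}\gamma^i\gamma^{j]}(D^+)^{n-1}\psi$ and
$F^{+[i}(D^+)^{n-2}F^{j]+}$ with transverse $i,j$. Each loop then admits only one
gauge invariant antisymmetric structure. In moment space the graphs therefore
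factorize into the one-loop functions
\begin{align}
U(x)&=2e^{\ep\gamma_E}\,\Gamma(\ep)\,(2x-1-\ep)\,[x(1-x)]^{-\ep}\;,\nonumber\\
V(x)&=2e^{\ep\gamma_E}\,\frac{\Gamma(-\ep)}{\Gamma(2-2\ep)}\,(2x-1-\ep)
\left(\frac{x}{1-x}\right)^{\ep}\;,\nonumber\\
\ell(x)&=\frac{e^{\ep\gamma_E}}{\Gamma(1-\ep)}
\left[x+\frac{2(1-x)}{1-\ep}\right](1-x)^{-\ep}\;.
\label{UVl}
\end{align}
$U$ is the bare quark density of an off-shell gauge boson, and $V$ is the bare box
contribution to $2g_1$ of a real photon.\footnote{$U$ is the product of the spin
factor $2(2x-1-\ep)/(1-\ep)$ and the transverse integral
$e^{\ep\gamma_E}(1-\ep)\Gamma(\ep)[x(1-x)]^{-\ep}$. For $V$ one integrates the squared
amplitude $(2x-1-\ep)[w^2+(1-w)^2]/[(1-\ep)w(1-w)]$ over $0<w<1$ with the weight
$e^{\ep\gamma_E}[w(1-w)(1-x)/x]^{-\ep}/\Gamma(1-\ep)$.}
The function $\ell$ converts the structure function at the scale $\tau=-k^2$ into
the density of gluons per unit $\ln\tau$, as in the construction of the photon
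density of the proton in \cite{lux}. It arises from contracting the vertex
$F^{+i}F^{+j}$ with the amplitude $k_\rho\,p^{[\rho}s^{\mu\nu]}$ of a target with momentum
$p$ and spin tensor $s$, and averaging over the direction of $k_\perp$ at
$k_\perp^2=(1-x)\tau$. The moments of (\ref{UVl}) are beta functions. To the
accuracy needed,
\begin{equation}
U=\frac{\kappa_0}{\ep}\,e^{u_1\ep+u_2\ep^2}\;,\qquad
V=-\frac{\kappa_0}{\ep}\,e^{v_1\ep+v_2\ep^2}\;,\qquad
\ell=\ell_0\,e^{l_1\ep+l_2\ep^2}\;,
\end{equation}
with
\begin{align}
u_1&=2S_1(n+1)-S_1(n-1)-1-\frac{2}{n-1}\;,\nonumber\\
u_2&=2S_2(n+1)-\frac12\,[S_2(n-1)+\zeta_2+1]-\frac{2}{(n-1)^2}\;,\nonumber\\
v_1&=S_1(n-1)+1\;,\qquad v_2=\frac12\,[3-S_2(n-1)-\zeta_2]\;,\nonumber\\
l_1&=S_1(n+1)\;,\qquad\quad\;\;\, l_2=\frac12\,[S_2(n+1)-\zeta_2]\;.
\end{align}

Since only ultraviolet poles matter, we may restrict $\tau$ to $\tau>\mu^2$ and give
the photon a much smaller virtuality. Up to power corrections the lower loop is
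then $V(\mu^2/\tau)^\ep+\hat q$. Here $\hat q$ is the bare one-loop quark density of the
photon, and $\hat q-\kappa_0/\ep$ is finite. After subtracting the pole of the upper
loop we have
\begin{align}
&\int_{\mu^2}^\infty\frac{d\tau}{\tau}\Big(\frac{\mu^2}{\tau}\Big)^{\ep}
\Big[U\Big(\frac{\mu^2}{\tau}\Big)^{\ep}-\frac{\kappa_0}{\ep}\Big]\,\ell\,
\Big[V\Big(\frac{\mu^2}{\tau}\Big)^{\ep}+\hat q\Big]\nonumber\\
&\qquad=\ell\,V\Big(\frac{U}{3\ep}-\frac{\kappa_0}{2\ep^2}\Big)
+\hat q\,\ell\,\Big(\frac{U}{2\ep}-\frac{\kappa_0}{\ep^2}\Big)\;.
\label{chain}
\end{align}
The poles in the coefficient of $\hat q$ are removed by the two-loop hadronic
counterterm. They give
$\Delta P_{ps}^{(1)}=C_FT_F\kappa_0\ell_0(u_1-l_1)=-2C_FT_F(n+2)(n^3+2n+1)/\eta^3$,
which is the known result. The finite part of this coefficient still multiplies
the pole $\kappa_0/\ep$ of $\hat q$. The total simple pole left in (\ref{chain}) is
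$Y_{ps}^{\rm Larin}/3\ep$. Expanding, we find
$Y_{ps}^{\rm Larin}=\kappa_0^2\ell_0\,\Omega$ with
\begin{equation}
\label{Omega}
\Omega=\frac{u_2+v_2}{2}-l_2+\frac{u_1^2+v_1^2}{4}-\frac{l_1^2}{2}-u_1v_1
+\frac{l_1(u_1+v_1)}{2}\;.
\end{equation}
All harmonic sums and $\zeta_2$ cancel in this combination, leaving
\begin{equation}
\Omega=\frac{3(n^2-n-1)(n^3+2n+1)}{2(n-1)\eta^2}+\frac{(n^2+n+1)^2}{2\eta^2}\;.
\end{equation}
Adding the contribution $\kappa_0Z^{(2)}_{ps}$ from (\ref{Z}) we arrive at
\begin{equation}
\label{Yps}
Y_{ps}=\frac{8\,(n-1)(n+2)(n^5-n^4+n^3-2n-1)}{n^5(n+1)^5}\;,
\end{equation}
or, in $x$-space,
\begin{align}
Y_{ps}(x)={}&104(1-x)+8(14-x)\ln x+16(3+x)\ln^2x\nonumber\\
&+\frac43(7+2x)\ln^3x+\frac23(1-2x)\ln^4x\;.
\end{align}
Through (\ref{abelian}) this also determines $Y$.

Eq.~(\ref{Omega}) can be tested at three loops. If the upper loop is replaced by
the gluon operator with a quark bubble on either gluon, $U$ turns into
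$-(4/3\ep)\exp[\frac53\ep+(\frac{31}{18}-\frac12\zeta_2)\ep^2]$. The same steps then
yield
\begin{equation}
Y_g=-\frac{\kappa_0\ell_0}{3}\left[S_1^2-3S_2+\frac{2(n^2-8n-6)}{3\eta}S_1
+\frac{2(16n^4+77n^3+64n^2+30n+9)}{9\eta^2}\right]
\end{equation}
with $S_k=S_k(n)$. This agrees with the $C_FT_F^2$ term of $\Delta P_{gg}^{(2)}$
\cite{bg,mvv14,bmss21}.

For the two $C_A$ terms we use the fact that perturbative QCD is conformally
invariant wherever its $d$-dimensional beta function vanishes \cite{bz,bmms},
i.e., for $\ep=-\beta_0a/2+{\cal O}(a^2)$. Minimally subtracted splitting functions
do not depend on $\ep$ and may therefore be studied at such a point. Let
$\Delta m_i=\sum_ja^j\Delta m_i^{(j)}$ be the renormalized parton densities of a
transverse photon of virtuality $P^2$, with the factors $\alpha/2\pi$ and
$\delta_{NS}$ or $\delta_S$ removed. Because $\alpha\propto\mu^{-2\ep}$, they satisfy
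$d\Delta m/d\ln\mu^2=\Delta\kappa+(\Delta P+\ep)\Delta m$. If $\xi$ is a left
eigenvector of $\Delta P$ with eigenvalue $\lambda$, the solution at the fixed point is
\begin{equation}
\label{K}
\xi\cdot\Delta m=-\frac{\xi\cdot\Delta\kappa}{\lambda+\ep}
+\frac{\Delta K}{\lambda+\ep}\Big(\frac{\mu^2}{P^2}\Big)^{\lambda+\ep}\;,\qquad
\Delta K=\xi\cdot\big[\Delta\kappa+(\lambda+\ep)\Delta m\big]_{\mu^2=P^2}\;.
\end{equation}
From now on $\Delta m$ is taken at $\mu^2=P^2$. Unpolarized quantities are denoted
by the same symbols without $\Delta$.

The first term in (\ref{K}) is a contact term. The second is the Fourier
transform of $\int d^dy_3\,\langle J(y_1)J(y_2)O(y_3)\rangle$, where $J$ is the current
and $O$ is the conformal operator belonging to $\xi$. Total derivatives in $O$ drop
out of the integral. Contact terms scale differently for generic $\lambda$ and
cannot contribute to it. Now a conformal three-point function is fixed by the
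norm $\langle OO\rangle$ and by the leading term of $O$ in the operator product $JJ$,
that is, by the coefficient functions of deep-inelastic scattering. Hence
\begin{equation}
\label{master}
\Delta K=({\rm norm\ of\ }O)\times({\rm function\ of\ }n,\lambda,\ep)
\times({\rm coefficient\ functions})\;.
\end{equation}
Reasoning of this kind underlies the Crewther relation \cite{crew} and the
conformal predictions for two-photon processes \cite{dvcs}. The norm is not known
to the order required here, and we shall eliminate it in two different ways.

Note that $\Delta K$ at order $a^2$ involves the three-loop kernel, but only
two-loop matrix elements. These have been calculated in \cite{msvn,bmss22}. The
functions $m_q^{(1)}$, $\Delta m_q^{(1)}$ and $\Delta m_g^{(1)}$ are the $C_FT_F$ terms,
divided by $T_F$, of the renormalized ``physical'' matrix elements $A_{qg}$,
$\Delta A_{qg}$ and $\Delta A_{gg}$ given there.\footnote{The $n$-independent
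self-energy term of $\Delta A_{gg}$ has to be dropped, and $\Delta m_q$ has to be
multiplied by $Z$. A factor $1/2$ per loop converts results expanded in
$\alpha_s/4\pi$ to our normalization.}

To obtain $B$, consider the non-singlet sector at a fixed point in $d=4$. We take
the flavour-changing current $\bar\psi_1\gamma_\mu\psi_2$ and its conjugate, and
operators with the flavour content $\bar\psi_1\psi_1-\bar\psi_3\psi_3$. Both the vector
and the axial operator then contribute for every $n\ge2$. By chiral symmetry,
which the factor $Z$ restores, they have the same anomalous dimension
$\gamma=-\lambda$ and the {\em same norm}.

It remains to find the kinematical factors in (\ref{master}). We contract $O$ with
a null vector $z$ and use the Euclidean metric. Both the operator product and the
photon matrix element have the form
\begin{equation}
\label{W}
W_{\mu\nu}(q)=(q\cdot z)^n(q^2)^{-s}
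\big[w_T\Pi^T_{\mu\nu}+w_L\Pi^L_{\mu\nu}+w_\Delta\Pi^\Delta_{\mu\nu}(q)\big]\;.
\end{equation}
Here $\Pi^L$ projects on $z-q\,(q\cdot z)/q^2$,
$\Pi^T_{\mu\nu}=\delta_{\mu\nu}-q_\mu q_\nu/q^2-\Pi^L_{\mu\nu}$, and
$\Pi^\Delta_{\mu\nu}(q)=i\epsilon_{\mu\nu\rho\sigma}q^\rho z^\sigma/(q\cdot z)$. In the two cases
\begin{align}
&{\rm operator\ product:}&&s=n+\gamma\;,&&(w_T,w_L,w_\Delta)=(C_1,-C_L,\Delta C)\;,
\nonumber\\
&{\rm matrix\ element:}&&s=-\gamma\;,&&(w_T,w_\Delta)\propto(K,-\Delta K)\;,
\label{cases}
\end{align}
where $C_1$, $C_L$ and $\Delta C$ are the non-singlet coefficient functions of $2F_1$,
$F_L/x$ and $2g_1$. The sign in front of $\Delta K$ does not depend on the coupling
and is fixed by the lowest order.

We pass to the separation $y=y_1-y_2$ with the help of
\[
(q\cdot z)^n(q^2)^{-s}\;\to\;
\frac{i^n2^{n-2s}\,\Gamma(n+2-s)}{\pi^2\,\Gamma(s)}\,(y\cdot z)^n(y^2)^{s-n-2}
\]
and $q_\mu\to-i\partial_\mu$. Apart from this overall factor, (\ref{W}) becomes
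\begin{equation}
\label{Wy}
h_1\delta_{\mu\nu}+h_2\frac{z_\mu y_\nu+y_\mu z_\nu}{y\cdot z}
+h_3\frac{y_\mu y_\nu}{y^2}+h_4\frac{y^2z_\mu z_\nu}{(y\cdot z)^2}
+w_\Delta\Pi^\Delta_{\mu\nu}(y)\;,
\end{equation}
where
\begin{align}
h_1&=w_T-\frac{w_L}{2s}\;,\qquad h_2=-w_T+\Big(1-\frac{n}{2s}\Big)w_L\;,\qquad
h_3=\frac{n+2-s}{s}\,w_L\;,\nonumber\\
h_4&=\frac{1}{n+1-s}\Big[(n-s)(w_T-w_L)+\frac{n(n-1)}{4s}\,w_L\Big]\;.
\end{align}
Next we transport the second index from $y_2$ to $y_1$ with the inversion tensor
$I_{\mu\nu}=\delta_{\mu\nu}-2y_\mu y_\nu/y^2$. The product of (\ref{Wy}) and $I$ has the
antisymmetric part
$b\,(y_\mu z_\nu-z_\mu y_\nu)/(y\cdot z)+w_\Delta\Pi^\Delta_{\mu\nu}$ and the trace $t$, with
\begin{equation}
\label{bt}
b=h_2+h_4=-\frac{w_T+r\,w_L/4s}{n+1-s}\;,\qquad
t=2w_T-\frac{n+3-s}{s}\,w_L-2b\;,
\end{equation}
and $r=n(n+3)-2s(n+2)$.

The linear map from the operator product to the integrated three-point function
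is a shadow transformation of $O$ \cite{shadow}. It acts on $y_3$ only and thus
commutes with all conformally covariant operations on $y_1$ and $y_2$. This has
three consequences.

First, the trace is a scalar, for which there is just one structure. So $t$ is
multiplied by a number ${\cal G}$, which contains the norm.

Second, multiplication by $(y^2)^3$ turns this scalar into
$(y\cdot z)^n(y^2)^{s+1-n}$. It then has dimension zero at both points, so that
$\partial_{1\mu}\partial_{2\nu}$ acts on it covariantly. The resulting tensor is of the form
(\ref{Wy}) with $b=-n(2s+1-n)$. Therefore $b/(2s+1-n)$ is multiplied by the same
${\cal G}$.

Third, the structure accompanying $w_\Delta$ is the dual of the one accompanying $b$,
and taking the dual is covariant. Since the two norms are equal, $w_\Delta$
transforms like $b$.

With $\nb=n+2\gamma$, the two values of $2s+1-n$ in (\ref{cases}) are $1\pm\nb$. Thus
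\begin{equation}
\label{map}
t\big|_{s=-\gamma}={\cal G}\,t\big|_{s=n+\gamma}\;,\qquad
(b,w_\Delta)\big|_{s=-\gamma}={\cal G}\,\frac{1-\nb}{1+\nb}\,(b,w_\Delta)\big|_{s=n+\gamma}\;.
\end{equation}
The longitudinal photon matrix element is eliminated by inverting (\ref{bt}),
\[
w_T=\frac{r\,t/2+[\,r-2(n+3-s)(n+1-s)\,]\,b}{(n+3)(n+2-2s)}\;.
\]
Inserting (\ref{map}) and absorbing a common factor into ${\cal G}$, we find
\begin{equation}
K={\cal G}\,\frac{(\nb^2+\nb+2)\,C_1+2\nb\,\frac{n+1+\gamma}{n+\gamma}\,C_L}
{(\nb+1)(\nb+2)}\;,\qquad
\Delta K={\cal G}\,\frac{\nb-1}{\nb+1}\,\Delta C\;.
\end{equation}
The ratio is our first identity, valid to all orders at the fixed point:
\begin{equation}
\label{id1}
\frac{\Delta\kappa_{ns}-\gamma\,\Delta m_q}{\kappa_{ns}-\gamma\,m_q}=\rho\equiv
\frac{(\nb-1)(\nb+2)\,\Delta C}
{(\nb^2+\nb+2)\,C_1+2\nb\,\frac{n+1+\gamma}{n+\gamma}\,C_L}\;.
\end{equation}

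Both kernels in (\ref{id1}) refer to the same $n$, whereas electromagnetic
scattering provides $\kappa_{ns}$ for even and $\Delta\kappa_{ns}$ for odd $n$. The
continuations from even and odd $n$ differ by the distribution of the antiquark
$\bar q_1$ in a boson made of $q_1\bar q_2$, and by similar terms in the hadronic
quantities. In the non-singlet sector such terms need the exchange of identical
quarks, and at our order they carry a factor $C_F-C_A/2$. In the planar limit
$C_F=C_A/2$, eq.~(\ref{id1}) therefore relates the physical kernels. By Carlson's
theorem it does so also for complex $n$.

Now let $N_f$ approach $11N_C/2$ from below, so that the fixed-point coupling tends
to zero \cite{bz}. The terms of order $a^0$ and $a^1$ in (\ref{id1}) do not depend on
$N_f$ and must hold separately. The term of order $a^2$ must then hold at
$\beta_0=0$.

At lowest order, (\ref{id1}) gives the correct ratio $(\eta-2)/(\eta+2)$. At order $a$
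we need $\Delta m_q^{(0)}=\kappa_0u_1$ and
$m_q^{(0)}(x)=-2\{[x^2+(1-x)^2]\ln[x(1-x)]+1\}$, for which
\[
\frac{\Delta m_q^{(0)}}{\Delta\kappa^{(0)}_{ns}}-\frac{m_q^{(0)}}{\kappa^{(0)}_{ns}}
=\frac{2(n^2-7n-6)}{\eta^2-4}\;.
\]
With $\gamma=aC_F(2S_1-3/2-1/\eta)$, $C_L=2aC_F/(n+1)$ and
$\Delta C-C_1=-aC_F/\eta$, the identity predicts
\begin{equation}
\frac{\Delta\kappa^{(1)}_{ns}}{\Delta\kappa^{(0)}_{ns}}
-\frac{\kappa^{(1)}_{ns}}{\kappa^{(0)}_{ns}}
=\frac{4C_F}{\eta+2}\Big[S_1(n)-2-\frac1\eta\Big]\;.
\end{equation}
This is indeed the difference between the two-loop results of \cite{sv} and
\cite{grv}, for all $n$.

The order $a^2$ is new. We write $\rho=\rho_0+a\rho_1+a^2\rho_2$ and
$\gamma=a\gamma^{(0)}+a^2\gamma^{(1)}$. A star indicates the values $C_F=1$, $C_A=2$,
$T_F=11/2$. Then (\ref{colour}) and (\ref{id1}) give
\begin{align}
B={}&-\frac12A-\frac{11}{4}Y
+\frac12\Big[\gamma^{(0)}\Delta m_q^{(1)}+\gamma^{(1)}\Delta m_q^{(0)}
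+\rho_0\big(\kappa^{(2)}_{ns}-\gamma^{(0)}m_q^{(1)}-\gamma^{(1)}m_q^{(0)}\big)\nonumber\\
&\qquad\qquad\qquad\qquad
+\rho_1\big(\kappa^{(1)}_{ns}-\gamma^{(0)}m_q^{(0)}\big)
+\rho_2\,\kappa^{(0)}_{ns}\Big]_*\;.
\label{B}
\end{align}
The coefficient $\rho_2$ requires only the two-loop coefficient functions
\cite{zvn,coef}. The unpolarized kernel is
$\kappa^{(2)}_{ns}=P^{(2)}_{ns\gamma}/8\delta_{NS}$ in the notation of \cite{vmv05}, where
it is given for $N_C=3$ and arbitrary $N_f$. This suffices to separate its three
colour factors, because the $C_F^2$ term follows from $P_{qg}^{(2)}$ \cite{vmv04} as
in (\ref{abelian}).

Eq.~(\ref{id1}) has a simple consequence at $n\to1$, where
$\gamma\simeq\gamma'(n-1)$. The Adler sum rule gives $C_1+C_L=1$ there, and hence
$\rho\simeq\frac34(n-1)(1+2\gamma')\,\Delta C$. The Ward identity of the current gives
$\kappa_{ns}=\frac43{\cal D}$, where ${\cal D}=1+\frac32aC_F+\dots$ is the Adler function.
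The axial anomaly gives $\Delta m_q=-2$ without corrections \cite{ab}. Finally,
${\cal D}\,\Delta C=1$ by the Crewther relation \cite{crew}. The constant term of
(\ref{id1}) thus shows that $\Delta\kappa_{ns}$ vanishes at $n=1$, and the linear term
reads $\Delta\kappa_{ns}'+2\gamma'=1+2\gamma'$. In the planar conformal limit we
therefore have, to all orders,
\begin{equation}
\label{slope}
\int_0^1dx\,\Delta\kappa_{ns}(x)=0\;,\qquad
\int_0^1dx\,\ln x\;\Delta\kappa_{ns}(x)=1\;.
\end{equation}
The lowest order saturates the second integral. This explains why the two-loop
kernel of \cite{sv} has a {\em double} zero at $n=1$, and it implies the same for the
three-loop combination $A+2B+\frac{11}{2}Y$.

We now turn to $B_g$. We return to $d$ dimensions and to Larin's scheme, and we let
$T_F\to0$ while keeping the quark loop to which the photons couple. Below,
$\Delta P_{qg}/T_F$ and $\Delta C_g/T_F$ are understood in this limit. One eigenvalue of
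the singlet matrix is now $\lambda=\Delta P_{gg}$. With $D=\Delta P_{gg}-\Delta P_{qq}$, its
left and right eigenvectors are $(\Delta P_{gq}/D,\,1)$ and $(\Delta P_{qg}/D,\,1)$. The
corresponding operator enters the product of the currents with the coefficient
$\langle e^2\rangle(\Delta C_g+\Delta C_q\,\Delta P_{qg}/D)$.

This operator has a single structure in that product, since two of its three
antisymmetrized indices must be contracted with those of the currents. The
kinematical factor in (\ref{master}) is therefore just a function of $n$, $\lambda$ and
$\ep$. Both $\lambda$ and $\ep$ take their pure Yang--Mills values. So does the norm,
because every contribution of the quark operator to it contains a closed quark
loop. The norm is proportional to the number of gluons, $2N_CC_F$. Dividing
(\ref{master}) by $\delta_S$ and multiplying by $D$, we obtain our second all-order
identity,
\begin{equation}
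\label{id2}
D\,\Delta K_g+\Delta P_{gq}\,\Delta K_q
=\frac{C_F}{T_F}\,H\,\big[D\,\Delta C_g+\Delta P_{qg}\,\Delta C_q\big]\;,
\end{equation}
where $\Delta K_i=\Delta\kappa_i+(\Delta P_{gg}+\ep)\Delta m_i$ and
$\Delta\kappa_q=\Delta\kappa_{ns}$. The argument applies to quarks in any colour
representation, and $H$ does not depend on that representation. Thus
\begin{equation}
H=H_0+aC_AH_1+a^2C_A^2H_2+\dots
\end{equation}
contains no $C_F$. The lowest order of (\ref{id2}) gives $H_0=\ell_0$.

The factor $Z$ cancels in the products $\Delta P_{gq}\Delta K_q$ and
$\Delta P_{qg}\Delta C_q$. All functions in (\ref{id2}) may therefore be taken in the
standard scheme, except that $D$ must retain the Larin value
$\Delta P_{qq}-\frac{22}{3}a^2C_FC_A/\eta+\dots\,$. We define
\begin{align}
D&=a(C_Ap_g-C_Fp_q)-a^2C_FC_A\,p_{A}\;,\nonumber\\
\Delta P_{gq}&=aC_F\big[\ell_0+a(C_F\ell_F+C_A\ell_A)+a^2C_FC_A\ell_{FA}\big]\;,\nonumber\\
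\Delta P_{qg}/T_F&=a\big[\kappa_0+a(C_F\kappa_F+C_Aq_A)+a^2C_FC_Aq_{FA}\big]\;,\nonumber\\
\Delta C_g/T_F&=a\big[c^g_0+a(C_Fc^g_F+C_Ac^g_A)\big]\;,\qquad
\Delta C_q=1+aC_Fc^q_F+a^2C_FC_Ac^q_{FA}\;,\nonumber\\
\Delta\kappa_g^{(1)}&=C_F\kappa_G\;,\qquad
\Delta m_q=m_0+aC_Fm_F\;,\qquad \Delta m_g=aC_Fm_G\;,
\label{defs}
\end{align}
omitting terms $a^2C_F^2$ and $a^2C_A^2$ in $D$, in $\Delta C_q$ and in the square
brackets, as they will not be needed. Here $p_q=3/2+1/\eta-2S_1$ and
$p_g=\omega+11/6$, where $\omega=4/\eta-2S_1$ is the coefficient of $aC_A$ in
$\Delta P_{gg}+\ep$.

The coefficient functions are required at $\ep=-\frac{11}{6}aC_A+\dots\,$. Accordingly,
$c^g_A$ and $c^q_{FA}$ are the two-loop coefficients of \cite{zvn,coef} {\em minus}
$11/6$ times the ${\cal O}(\ep)$ terms of the respective one-loop functions. For the
gluon this term is $-\kappa_0(v_2+v_1^2/2)$. For the quark it is that of the bare
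Larin-scheme correction, also given through ${\cal O}(\ep)$ in \cite{zvn}, which in
units of $aC_F$ reads
\begin{align}
\frac{e^{\ep\gamma_E}\Gamma^2(1-\ep)}{\Gamma(2-2\ep)}\bigg\{&
\frac{\Gamma(n+\ep)}{\Gamma(n+1)}\bigg[\frac{(1-\ep)(4n+4\ep-\ep n)}{2\ep^2}
+(1+2\ep)\Big(1-\frac{1-\ep^2}{\ep(n+1)}\Big)\bigg]\nonumber\\
&-\Gamma(1+\ep)\,\frac{2-\ep+2\ep^2}{\ep^2}\bigg\}\;.
\end{align}

For $C_A=0$ we have $H=\ell_0$ exactly, so that (\ref{id2}) contains no unknown and can
be tested. At order $a^2$, using $\kappa_G=\ell_0(c_0^g+\kappa_0l_1)$, it predicts
\begin{equation}
\ell_F=\ell_0\,\big[c^q_F+p_q\,S_1(n+1)\big]\;.
\end{equation}
This is the $C_F^2$ term of $\Delta P_{gq}^{(1)}$ for all $n$. For $n\to1$ the terms with
$D$ are of second order in $n-1$, and the remaining ones give
\begin{equation}
\Delta P_{gq}\big|_{n=1}=\frac32\,aC_F\,\Delta C_q\big|_{n=1}
=\frac32\,aC_F\Big(1-\frac32\,aC_F+\frac{21}{8}\,a^2C_F^2\Big)\;.
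\end{equation}
The resulting three-loop coefficient $\frac{63}{16}C_F^3$ agrees with \cite{mvv14}.

For $C_A\ne0$, the term $a^2C_FC_A$ of (\ref{id2}) fixes
\begin{equation}
H_1=\ell_A+\frac{1}{\kappa_0}\big[p_g\kappa_G+\ell_0\,(\omega m_0-p_gc_0^g-q_A)\big]\;.
\end{equation}
The unknown $H_2$ occurs only in the term $a^3C_FC_A^2$. The term $a^3C_F^2C_A$ is free
of it and reads
\begin{align}
&p_gA_g-p_q(B_g+\omega m_G)-p_A\kappa_G+\kappa_0\ell_{FA}+\kappa_F\ell_A
+\omega m_0\ell_F+\ell_0(B+\omega m_F)\nonumber\\
&\qquad=\ell_0R_{FA}+H_1R_F\;,
\end{align}
where
\begin{align}
R_F&=\kappa_F+\kappa_0c^q_F-p_qc^g_0\;,\nonumber\\
R_{FA}&=p_gc^g_F-p_qc^g_A-p_Ac^g_0+q_{FA}+q_Ac^q_F+\kappa_0c^q_{FA}\;.
\end{align}
We thus obtain the last missing function,
\begin{align}
B_g=-\omega m_G+\frac{1}{p_q}\Big[&p_gA_g-p_A\kappa_G+\kappa_0\ell_{FA}+\kappa_F\ell_A
+\omega m_0\ell_F\nonumber\\
&+\ell_0\,(B+\omega m_F-R_{FA})-H_1R_F\Big]\;.
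\label{Bg}
\end{align}
The division is harmless for the Mellin inversion, since
$p_q=\int_0^1dx\,(x^{n-1}-1)(1+x^2)/(1-x)$ has a negative real part for
${\rm Re}\,n>1$.

With (\ref{abelian}), (\ref{Yps}), (\ref{B}) and (\ref{Bg}) all coefficients in
(\ref{colour}) are determined. The NNLO solution of the evolution equations is that
of \cite{mvv01} with polarized kernels. The structure function is
\begin{equation}
2g_1^\gamma=\Delta C\,\Delta q^\gamma_{NS}
+\langle e^2\rangle\big(\Delta C_q\,\Delta\Sigma^\gamma+\Delta C_g\,\Delta g^\gamma\big)
+\frac{\alpha}{2\pi}N_fN_C\langle e^4\rangle\,\Delta C_\gamma\;,
\end{equation}
with the usual four-dimensional hadronic coefficient functions up to order $a^2$
and with $\Delta C_\gamma=c_0^g+aC_Fc_F^g$.

At NLO the direct term $\Delta C_\gamma$ destabilizes the $\ms$ expansion at large $x$,
which is why the ${\rm DIS}_\gamma$ scheme \cite{grv} was adopted in \cite{sv}.
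Following \cite{mvv01}, we remove this term at NNLO by adding
$(\alpha/2\pi)\delta_{NS}\chi$ to $\Delta q^\gamma_{NS}$ and $(\alpha/2\pi)\delta_S\chi$ to
$\Delta\Sigma^\gamma$. Here $\chi=\chi_0+a\chi_1$, with $\chi_0=c_0^g$ and
$\chi_1=C_F(c^g_F-c^q_Fc_0^g)$. Differentiating with respect to $\ln\mu^2$ gives
\begin{align}
\Delta\kappa^{(2)}_{ns}\big|_{{\rm DIS}_\gamma}&=\Delta\kappa^{(2)}_{ns}
-\Delta P^{(1)}_{NS}\chi_0-\big(\Delta P^{(0)}_{NS}+\beta_0/2\big)\chi_1\;,\nonumber\\
\Delta\kappa^{(2)}_{ps}\big|_{{\rm DIS}_\gamma}&=\Delta\kappa^{(2)}_{ps}
-\Delta P^{(1)}_{ps}\chi_0\;,\nonumber\\
\Delta\kappa^{(2)}_{g}\big|_{{\rm DIS}_\gamma}&=\Delta\kappa^{(2)}_{g}
-\Delta P^{(1)}_{gq}\chi_0-\Delta P^{(0)}_{gq}\chi_1\;.
\end{align}
At NLO this transformation also cancels the leading small-$x$ logarithms of the
kernels \cite{sv}. That feature does not persist. For $n\to0$ we have
$Y_{ps}\simeq16/n^5$ and $\Delta P^{(1)}_{ps}\chi_0\simeq8C_FT_F/n^5$, so the pure-singlet
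kernel retains a term $\frac13C_FT_F\ln^4x$.

The first-moment sum rule for the real photon \cite{bbs} is respected in both
schemes. The first moments of $\Delta P_{qg}$, $\Delta C_g$ and $\Delta C_\gamma$ vanish, and
by (\ref{abelian}), (\ref{Yps}) and (\ref{slope}) so do those of $A$, $Y_{ps}$, $Y$ and
$B$. Quark densities with vanishing first moments at the input scale therefore
give $\int_0^1dx\,g_1^\gamma=0$ at all scales.

In summary, we have determined the three-loop splitting functions which govern
the NNLO evolution of the parton distributions of the polarized photon. The
pure-singlet kernel is given in closed form by (\ref{Yps}). The non-abelian terms
(\ref{B}) and (\ref{Bg}) are exact algebraic combinations of published functions,
derived from the all-order identities (\ref{id1}) and (\ref{id2}). We have not
expanded these two combinations in harmonic sums or evaluated them numerically,
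and we know of no direct three-loop calculation with which they could be compared.
Their numerical accuracy is at present limited by the unpolarized kernel in
(\ref{B}), which is printed in \cite{vmv05} as a parametrization accurate to about
$0.1\%$.

\end{document}
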